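\documentclass[10pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Prob}{Prob}
\newcommand{\D}{\mathcal D}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Parametric Statistics of Individual Levels in Orthogonal and
Symplectic Ensembles: From Fredholm Pfaffians to Non-Gaussian Level Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Level-number-dependent correlations between the spectra of a random matrix
$H$ and of $H+V$ have been known exactly only for unitary symmetry. We
determine them in the orthogonal and symplectic classes. For a fixed
perturbation $V$ of finite or infinite rank, we (i) express their generating
function in the bulk as an explicit Fredholm Pfaffian on $[-1,1]$;
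(ii) prove that it is universal and involves $V$ only through the
characteristic polynomial of the reactance matrix; (iii) deduce the
distribution of parametric level shifts and its variance; (iv) show that, in
all three classes and at every strength of an extended perturbation, this
distribution is \emph{not} Gaussian, contrary to a conjecture based on
numerical evidence.
\end{abstract}

\section{Introduction}

The study of moving levels in random matrix theory goes back to Dyson's
Brownian motion model \cite{Dyson}. Mesoscopic physics later supplied systems
whose Hamiltonian can be changed in a controlled way, $H\mapsto H'=H+V$, and
with them two kinds of correlation function. In the first kind, levels are
identified by their energies. The two-point function of this kind is known for
extended perturbations in all three symmetry classes \cite{SA} and for rational
values of the Dyson index $\beta$ \cite{Ha}. It is also known for local
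perturbations when $\beta=1,2$ \cite{MSS}.

In the second kind, levels are identified by their numbers. Examples are the
distribution $p_q$ of the distance from level $\alpha$ of $H$ to level
$\alpha+q$ of $H'$, and the velocity autocorrelation function of one level.
These involve energy correlations of all orders. Smolyarenko and Simons
\cite{SS} showed that for $\beta=2$ the latter are determinants, and summed them
into a Fredholm determinant. They left open the other symmetry classes, where
the Itzykson--Zuber formula is not available. They also asked for a proof that
$p_0$ is Gaussian for extended perturbations, as their numerical results and
those of \cite{VLM} suggested. Other analytical work known to us concerns
large perturbations \cite{large}, including the recent central limit theorem
for $\beta=2$ \cite{OS}, or $2\times2$ matrices \cite{two}. We know of no
counterpart of the determinant of \cite{SS} for $\beta=1,4$.

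Let $H$ and $V$ be $N\times N$ real, complex or quaternion Hermitian matrices
($\beta=1,2,4$), and put $\theta=\beta/2$. Kramers doublets are counted once,
also in traces and determinants. Fix an energy $E$, which may depend on $N$,
and constants $\rho>0$ and $g\in\mathbb R$. Write $\Delta=1/N\rho$, and let
$\xi_\alpha=(\epsilon_\alpha-E)/\Delta$ be the rescaled levels of $H$. We make
two assumptions.

(A) The law of $H$ is invariant under changes of basis, the points $\xi_\alpha$
converge in law to the sine process of index $\beta$ and unit density, and
\begin{equation}\label{A}
\sum_\alpha\frac1{\xi_\alpha-iy}\longrightarrow\pi(g+i)
\quad\text{in probability, as $N\to\infty$ and then $y\to\infty$.}
\end{equation}
Thus $\pi\rho(g+i)$ is the mean Green function. Assumption (A) holds in the
bulk of the Gaussian ensembles, and for the regular one-cut analytic
confinement potentials of \cite{BMP}. Indeed, Theorem 1.1 of that paper bounds
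the mean square error in (\ref{A}) by $C/y^2+o(1)$, and the sine limit is
proved in \cite{Shch}.

(B) $V$ is deterministic, $1+g\pi\rho V\ge c>0$, and the reactance matrix
$\mathfrak r=\pi\rho V(1+g\pi\rho V)^{-1}$ satisfies
$\det(1-i\lambda\mathfrak r)\to\D_0(\lambda)$ locally uniformly in
$\lambda\in\mathbb C$.

The eigenvalues of $\mathfrak r$ are the tangents of the phase shifts
$\delta_\kappa$. Assumption (B) keeps $\Tr\mathfrak r$ and $\Tr\mathfrak r^2$
bounded and puts no restriction on the rank. We set
$\D(\lambda)=e^{i\pi\omega\lambda}\D_0(\lambda)$. For example, $r$ fixed phase
shifts, together with many small ones for which $\sum\tan\delta\to0$ and
$\sum\tan^2\delta\to\pi^2x^2$, give
\begin{equation}\label{D}
\D(\lambda)=e^{i\pi\omega\lambda+\pi^2x^2\lambda^2/2}
\prod_{\kappa=1}^r(1-i\lambda\tan\delta_\kappa).
\end{equation}
Let $n(E)$ and $n'(E)$ count the levels of $H$ and $H'$ below $E$. The
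generating function of number-dependent correlations is
\begin{equation}\label{Z}
Z_\beta(\omega;\phi)=\lim_{N\to\infty}\av{e^{i\phi J(\omega)}},\qquad
J(\omega)=n'(E+\omega\Delta)-n(E).
\end{equation}

Our main result is that \emph{under (A) and (B) the limit (\ref{Z}) exists, and
is given by (\ref{Z4})--(\ref{K4}) for $\beta=4$ and by (\ref{Z1})--(\ref{vw})
for $\beta=1$.} The derivation does not use the many-point functions. In
Section 2 we take one convenient ensemble and write the generating function as
an average over a discrete log-gas in momentum space. In Section 3.1 we sum
this average. Section 3.2 extends the result to all $H$ and $V$ obeying (A) and
(B). In Section 3.3 we obtain $p_q$ and disprove the Gaussian conjecture.

Summing form factors into a Fredholm determinant is a method known from free
fermions \cite{KS}. The discrete gas is a $zw$-measure of Olshanski \cite{Olsh},
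and the Pfaffian structure of such gases at $\theta=1/2,2$ was studied by
Borodin and Strahov \cite{BS}. The new steps are the reduction of the parametric
problem to this gas and the evaluation of the resulting Pfaffians as
$N\to\infty$.

\section{Distribution of the Difference of Level Numbers}

Draw $U$ from Dyson's circular ensemble and define $H$ by $U=(1+iH)(1-iH)^{-1}$.
This is the Lorentzian ensemble \cite{Brouwer}. It obeys (A) with $E=0$,
$\rho=1/\pi$ and $g=0$. The sine limit is classical, and the sum in (\ref{A})
has mean $i\pi/(1+\pi y/N)$. The number of levels within $s$ spacings has
variance at most $C\log(2+s)$ \cite{NV}, so integration by parts bounds the
variance of that sum by $Cy^{-2}\log y$. We work with this ensemble until
Section 3.2, and write $\phi=2\pi a$ with $0<a<1$.

\subsection{Exact representation at finite $N$}

Put $T=V-\pi\omega/N=\tan(\Phi/2)$ with $\|\Phi\|<\pi$, and
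$U'=e^{i\Phi/2}Ue^{i\Phi/2}$. Let $\chi_j,\chi_j'\in(0,2\pi)$ be the eigenphases
of $U$ and $U'$. We claim that
\begin{equation}\label{phase}
\sum_j\chi_j'-\sum_j\chi_j-\Tr\Phi=2\pi J .
\end{equation}
To see this, replace $H$ by $H+\tau$. All eigenphases of $U$ and $U'$ increase
with $\tau$. Moreover,
\[
U'-1=2i\,e^{i\Phi/2}(1-iH)^{-1}(H+T)(1+T^2)^{-1/2},
\]
so a phase of $U'$ passes $2\pi$ exactly when a level of $H+T$ passes zero. The
same holds for $U$ and $H$. Both sides of (\ref{phase}) are therefore piecewise
constant in $\tau$ with the same jumps. Both vanish as $\tau\to\infty$, where
$U\to-1$.

With $f_a(U)=\exp(ia\sum_j\chi_j)$, equation (\ref{phase}) reads
$e^{i\phi J}=e^{-ia\Tr\Phi}f_a(U')\overline{f_a(U)}$. We expand $f_a$ in the
Jack polynomials $\Psi_m$ with parameter $\theta$, normalised by $\Psi_m(1)=1$.
They are indexed by integers $m_1\ge\dots\ge m_N$ and form an orthogonal basis
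for the circular ensemble. Since they are its spherical functions,
$|\Psi_m|\le1$, and the average of $\Psi_m(U')$ over the eigenvectors of $U$ is
$\Psi_m(U)\Psi_m(e^{i\Phi})$. Also, $U'$ has the same law as $U$. Hence
\begin{equation}\label{exact}
\av{e^{i\phi J}}=\sum_mF_a(m)\,e^{-ia\Tr\Phi}\,\Psi_m(e^{i\Phi}),\qquad
F_a(m)=\frac{|\langle\bar f_a\Psi_m\rangle|^2}{\av{|\Psi_m|^2}} .
\end{equation}
By Parseval's identity, $F_a$ is a probability distribution.

Introduce the momenta $l_j=m_j+l_j^0$, where $l_j^0=\theta(N+1-2j)/2$. Kadell's
integral in its circular form \cite{Kadell}, \cite[Ch.~12]{Forr} gives
$|\langle\bar f_a\Psi_m\rangle|^2\propto\prod_j\Omega(l_j-a)$, with
\[
\Omega(u)=\left[\Gamma(1+l_1^0+u)\,\Gamma(1+l_1^0-u)\right]^{-2}.
\]
The norm and evaluation formulae for Jack polynomials \cite[Ch.~12]{Forr} give
$1/\av{|\Psi_m|^2}$ as the first product in
\begin{equation}\label{zw}
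F_a(m)\propto\prod_{i<j}(l_i-l_j)
\frac{\Gamma(l_i-l_j+\theta)}{\Gamma(l_i-l_j+1-\theta)}\ \prod_j\Omega(l_j-a).
\end{equation}
The omitted factors do not depend on $m$. This is the measure of \cite{Olsh}.

\subsection{Multiplicative form for large $N$}

Let $V$ now have fixed rank $r$ and fixed non-zero eigenvalues
$\tan\delta_\kappa$, so that $\D$ is (\ref{D}) with $x=0$. Put $L=\theta N/2$
and $d(\nu)=\D(\nu)^{-\theta}$, with $d(0)=1$. We shall show that
\begin{equation}\label{mult}
\av{e^{i\phi J}}-\sum_mF_a(m)M(m)\longrightarrow0,\qquad
M(m)=\prod_{j=1}^N\frac{d\big((l_j-a)/L\big)}{d(l_j^0/L)} .
\end{equation}

First, $M$ is bounded. On the real axis $|d|$ is a non-increasing function of
$|\nu|$. The $l_j$ are at least $\theta$ apart, so the $k$th smallest of the
numbers $|l_j-a|/L$ is at least $(k-1)/N$. The $k$th smallest of the
$|l_j^0|/L$ is at most $k/N$. The resulting bound telescopes to
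$|M|\le1/|d(1)|$.

Second, $\sum_j|m_j|/N$ is tight under $F_a$. The $\Psi_m$ diagonalise the form
$\langle\sum_j|\partial f/\partial\chi_j|^2\rangle$, with eigenvalues
$e(m)=\sum_jm_j^2+\theta\sum_{i<j}(m_i-m_j)$. In the exponent of $f_a$, replace
the jump of $\chi$ by a linear piece on an arc of length $2\pi\varepsilon/N$.
This changes $f_a$ with probability at most $\varepsilon$, and the form then
takes a value $O(N^2/\varepsilon)$. It follows that
\[
F_a\{e(m)>KN^2\}^{1/2}\le2\sqrt\varepsilon+C(\varepsilon K)^{-1/2},
\]
so $e(m)/N^2$ is tight. The characteristic function of $\sum_jm_j$ is
$\langle f_a(e^{iy}U)\bar f_a(U)\rangle=1+O(N|y|)$, so $\sum_jm_j/N$ is tight as
well. It remains to note that $\sum_j|m_j|\le|\sum_jm_j|+2e(m)/\theta N$.

It is therefore enough to compare the summands of (\ref{exact}) and
(\ref{mult}) along sequences with $\sum|m_j|=O(N)$. Represent the positive and
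negative parts of $m$ by Young diagrams. On a subsequence their row lengths,
column lengths and sizes, divided by $N$, tend to limits $\alpha_i^\pm$,
$\tilde\alpha_i^\pm$ and $\gamma^\pm+\sum_i(\alpha_i^\pm+\tilde\alpha_i^\pm)$.
Theorem 1.1 of Okounkov and Olshanski \cite{OO} states that then
$\Psi_m(z_1,\dots,z_r,1,\dots,1)\to\prod_\kappa\psi^+(z_\kappa)\psi^-(1/z_\kappa)$,
uniformly on $|z_\kappa|=1$, where
\begin{equation}\label{psi}
\psi^\pm(z)=e^{\gamma^\pm(z-1)}\prod_i
\frac{1+\tilde\alpha_i^\pm(z-1)}{[1-\alpha_i^\pm(z-1)/\theta]^\theta}.
\end{equation}
Since $\Psi_m$ is homogeneous, the limit of $\Psi_m(e^{i\Phi})$ is this product
at $z_\kappa=e^{2i\delta_\kappa}$, multiplied by
$\exp(-2\pi i\omega\lim\sum_jm_j/N)$.

To find the limit of $M$, note that $\ell=\log d$ has bounded first and second
derivatives. The shift by $a$ contributes to $\log M$ the amount
\[
-\frac aL\sum_j\ell'(l_j^0/L)+O(1/N)\longrightarrow
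-\frac a\theta[\ell(1)-\ell(-1)]=-ia\lim\Tr\Phi .
\]
A box $(i,j)$ of the positive diagram contributes
$L^{-1}\ell'(1+(j-\theta i)/L)+O(N^{-2})$. Boxes outside the first $k$ rows and
columns have $i,j=O(N/k)$. The sum over all boxes therefore tends to
\[
\sum_i\left[\ell(1+2\alpha_i^+/\theta)-\ell(1)\right]
+\frac1\theta\sum_i\left[\ell(1)-\ell(1-2\tilde\alpha_i^+)\right]
+\frac{2\gamma^+}\theta\,\ell'(1).
\]
This is additive over the factors of $\D$. For $\D=1-i\nu\tan\delta$ we have
$\D(1+2s)/\D(1)=1-s(e^{2i\delta}-1)$, and the sum equals
$\log\psi^+(e^{2i\delta})$. For $\D=e^{i\pi\omega\nu}$ it equals $-2\pi i\omega$
times the limiting size of the diagram. The negative diagram is treated in the
same way, with $\nu\to-\nu$. The two limits agree, which proves (\ref{mult}).

\section{Parametric correlation functions}

\subsection{Generating functions as Fredholm Pfaffians}

We now evaluate the sum in (\ref{mult}). Choose $\eta>0$ with
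$2\eta\max|\tan\delta_\kappa|<1$. Then $d$ is analytic and bounded in the strip
$|\Im\nu|\le\eta$. Let $\Gamma_\pm$ be the lines $\mathbb R\pm i\eta$, oriented
from left to right, and write
\begin{equation}\label{br}
z_\pm=1-e^{\pm i\phi},\qquad
\mathcal I[G]=\frac1{4\pi^2}\sum_\pm z_\pm\int_{\Gamma_\pm}G(\nu)\,d\nu .
\end{equation}
In each class the sum is a determinant or Pfaffian of a matrix $A(a)$, which is
periodic in $a$ and elementary at $a=0$. Only the lowest Fourier harmonics of
$A(a)-A(0)$ survive at large $N$. For single sums this follows from Poisson's
formula,
\begin{equation}\label{poisson}
\sum_{u\in\mathbb Z-a}G(u)-\sum_{u\in\mathbb Z}G(u)
=\sum_{n\ne0}(e^{in\phi}-1)\int G(u)e^{2\pi inu}\,du .
\end{equation}
Suppose that $G(u)=\pi^{-2}\sin^2(\pi u)\,G_0(u/L)$ is analytic and $O(u^{-2})$
in the strip $|\Im u|\le\eta L$, and that $G_0=O(1/(1+|\nu|^2))$ on
$\Gamma_\pm$, uniformly in $N$. Moving the $n$th contour to
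$\Im u=\eta L\sgn n$ turns the right-hand side of (\ref{poisson}) into
$L\,\mathcal I[G_0]+O(e^{-cN})$.

\paragraph{Unitary class.}
For $\theta=1$, (\ref{zw}) is proportional to the square of the Cauchy
determinant $\det[1/(l_i-a-l_j^0)]$. By the Cauchy--Binet formula the sum is
$\det A/\prod_jd(l_j^0/L)$, where
\[
A_{jk}=\frac{\sin^2\pi a}{\pi^2}\sum_{u\in l_1^0+\mathbb Z-a}
\frac{d(u/L)}{(u-l_j^0)(u-l_k^0)} .
\]
The matrix $A(0)$ is diagonal with entries $d(l_j^0/L)$, and (\ref{poisson})
gives
\begin{equation}\label{Z2}
Z_2=\det_{[-1,1]}(1+K_2),\qquad
K_2(\lambda,\mu)=\D(\lambda)\,
\mathcal I\left[\frac{\D(\nu)^{-1}}{(\nu-\lambda)(\nu-\mu)}\right].
\end{equation}
After the shift $\phi\to\phi+\pi$ and the collapse of $\Gamma_\pm$ onto the real
axis, this is the determinant of \cite{SS}.

\paragraph{Symplectic class.}
For $\theta=2$ we have $L=N$, and the $l_j$ are integers. Put $u_j=l_j-a$. The
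pair factor in (\ref{zw}) is $(l_i-l_j)^2[(l_i-l_j)^2-1]$. Its product is the
Vandermonde determinant of the $2N$ points $u_j\pm\frac12$, and it vanishes
whenever the constraint $l_j-l_{j+1}\ge2$ is violated. Let $Q(y)=\prod_k(y-k)$,
with $k=-N+\frac12,\dots,N-\frac12$. The reflection formula gives
\[
\Omega(u)\propto\frac{(1-u^2/N^2)\sin^2\pi u}{Q(u-\frac12)\,Q(u+\frac12)} .
\]
The factors $1/Q$ turn the Vandermonde determinant into a Cauchy determinant.
Write $t(\nu)=(1-\nu^2)d(\nu)$. De Bruijn's formula \cite{dB} shows that
$\sum_mF_a(m)\prod_jd(u_j/N)$ equals $\Pf A$, up to a factor independent of $d$,
where
\[
A_{jk}(a)=\sum_{u\in\mathbb Z-a}\frac{\sin^2\pi u}{\pi^2}\,
\frac{(j-k)\,t(u/N)}{[(u-j)^2-\frac14][(u-k)^2-\frac14]} .
\]
By (\ref{poisson}), the matrix $S=A(a)-A(0)$ satisfies
\begin{equation}\label{S4}
N^2S_{jk}=(\lambda-\mu)\,
\mathcal I\left[\frac{t(\nu)}{(\nu-\lambda)^2(\nu-\mu)^2}\right]+O(N^{-2})
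\end{equation}
uniformly, with $\lambda=j/N$ and $\mu=k/N$.

Number the rows $1,\dots,2N$. At $a=0$ only double zeros of the denominator
contribute, so $A(0)$ is tridiagonal with $A_{i,i+1}(0)=t_i:=t(i/N-1)$. In
particular $\Pf A(0)=\prod_jt(l_j^0/N)$. We use the expansion over subsets of
even size \cite{Stem},
\begin{equation}\label{minor}
\Pf(A^0+S)=\sum_I(-1)^{\sum_{i\in I}i-|I|/2}\,\Pf S_I\,\Pf A^0_{I^c}.
\end{equation}
For $A^0=A(0)$ a term survives only if $I^c$ is a union of adjacent pairs. This
means that $I=\{i_1<\dots<i_{2n}\}$ with $i_s\equiv s\pmod2$. The sign is then
$+1$, and
\[
\frac{\Pf A^0_{I^c}}{\Pf A^0}=\prod_{s=1}^n\tau(i_{2s-1},i_{2s}),\qquad
\tau(i,i')=\frac{t_{i+1}t_{i+3}\cdots t_{i'-2}}{t_it_{i+2}\cdots t_{i'-1}} .
\]
The second difference of $\log t_i$ is $O(i^{-2}+(2N-i)^{-2})$. Hence
$\tau(i,i')\sqrt{t_i}\sqrt{t_{i'-1}}$ is bounded, and it tends to $1$ away from
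the ends of the interval.

The $n$th term of (\ref{minor}) is thus a Riemann sum with step $2/N$ in each
variable. By Hadamard's inequality its integrand is at most
$(Cn)^{n/2}\prod_s(1-\lambda_s^2)^{-1/2}$, and the ordering supplies a factor
$1/(2n)!$. Dominated convergence applies to the whole series. For $d=1$ the
integrals in (\ref{S4}) vanish, as one sees by moving $\Gamma_\pm$ to
$\pm i\infty$. This fixes the normalisation, and we obtain
\begin{align}
Z_4&=\sum_{n=0}^\infty\ \int_{-1<\lambda_1<\dots<\lambda_{2n}<1}
\Pf\left[K_4(\lambda_i,\lambda_j)\right]_{i,j=1}^{2n}\,d^{2n}\lambda,
\label{Z4}\\
K_4(\lambda,\mu)&=
\frac{(\lambda-\mu)\,\D(\lambda)\D(\mu)}{4\sqrt{(1-\lambda^2)(1-\mu^2)}}\
\mathcal I\left[\frac{(1-\nu^2)\,\D(\nu)^{-2}}{(\nu-\lambda)^2(\nu-\mu)^2}\right].
\label{K4}
\end{align}

\paragraph{Orthogonal class.}
Let $\theta=1/2$ and take $N$ even. Section 3.2 shows that the parity of $N$ is
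immaterial. The integers $2m_j+N-j$ are distinct and alternate in parity, the
smallest being even. In the variables $Y_j=2m_j+N-j-2a$, (\ref{zw}) is a
Vandermonde determinant times the weights
$[\Gamma(1+Y/2)\Gamma((N+1-Y)/2)]^{-2}$. Write the Vandermonde determinant in
the Lagrange basis with nodes $k=0,\dots,N-1$. The reflection and duplication
formulae then give
$F_a(m)\prod_jd((l_j-a)/L)\propto\det[\varphi_k(Y_j)]$, where
\[
\varphi_k(Y)=d(\nu)\,h(Y)\,\frac{\sin\pi Y}{\pi(Y-k)},\qquad
h(Y)=\frac N4\,
\frac{\Gamma(\frac{1+Y}2)\,\Gamma(\frac{N-Y}2)}
{\Gamma(1+\frac Y2)\,\Gamma(\frac{N+1-Y}2)},\qquad
\nu=\frac{2Y-N+1}N .
\]
The $\varphi_k$ are analytic in the strip. They vanish at the negative even
integers and at the odd integers above $N$. By Stirling's formula,
$h(Y)\sqrt{1-\nu^2}\to1$ uniformly on $\Gamma_\pm$ and on compact subsets of
$(-1,1)$, with the principal square root. The same product is bounded above and
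below for $0\le Y\le N-1$. We write
\[
f(\nu)=\D(\nu)^{-1/2}(1-\nu^2)^{-1/2},\qquad
\lambda_k=\frac{2k-N+1}N,\qquad c_k=d(\lambda_k)h(k).
\]

Let $\mathcal E$ be the antisymmetric matrix whose entry for $p<p'$ is $1$ if
$p$ is even and $p'$ is odd, and $0$ otherwise. Its Pfaffian on a set of
integers is $1$ if their parities alternate starting from even, and $0$
otherwise. De Bruijn's formula therefore expresses our sum, up to a factor
independent of $d$, as the Pfaffian of
\[
A_{jk}(a)=\sum_{p,p'\in\mathbb Z}\mathcal E_{pp'}\,
\varphi_j(p-2a)\,\varphi_k(p'-2a).
\]
At $a=0$ the zeros of the $\varphi_k$ confine $p,p'$ to $0,\dots,N-1$. Hence
$-A(0)=A^0$, where $A^0_{jk}=c_jc_k\mathcal E_{jk}$, and $\Pf A^0=\prod_kc_k$.

The coefficient of $e^{in\phi}$ in $A(a)$ is
\[
A^{(n)}_{jk}=\frac12\sum_{s=1,3,\dots}\int e^{i\pi nY}\varphi_j(Y)
\left[\varphi_k(Y+s)-(-1)^n\varphi_k(Y-s)\right]dY .
\]
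For $\nu\in\Gamma_\pm$ we have
$|\varphi_k|\le Ce^{\pi|\Im Y|}/[N(1+|\nu|^2)]$ and
$e^{\pm i\pi Y}\sin\pi Y=\pm i/2+O(e^{-cN})$. Moving the contour there shows
that the harmonics $|n|\ge3$ add up to $O(e^{-cN})$. It also shows that, up to
such errors, $A^{(\pm2)}$ is an analytic function of $(\lambda_j,\lambda_k)$
near $[-1,1]^2$. This function is a Riemann sum in $s$, and it converges
uniformly to $I_\pm/16\pi^2$, where
\begin{equation}\label{I}
I_\pm(\lambda,\mu)=\int_{\Gamma_\pm}\!\int_{\Gamma_\pm}
\sgn\Re(\nu'-\nu)\,\frac{f(\nu)f(\nu')}{(\nu-\lambda)(\nu'-\mu)}\,d\nu\,d\nu' .
\end{equation}

For $n=\pm1$ the sum runs over all odd $s$, and Poisson's formula factorises it.
The transforms $\hat\varphi_k(p)=\int e^{i\pi pY}\varphi_k\,dY$ are
exponentially small for $|p|\ge2$. Therefore
\[
A^{(\pm1)}=\tfrac14\,\hat\varphi(\pm1)\wedge\hat\varphi(0)+O(e^{-cN}),
\qquad u\wedge u':=uu'^T-u'u^T .
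\]
Up to exponentially small terms, $\hat\varphi_k(\pm1)$ is analytic in
$\lambda_k$, and it tends to
$\pm\frac i{2\pi}\int_{\Gamma_\pm}f(\nu)\,d\nu/(\nu-\lambda_k)$. To the same
accuracy,
\[
\hat\varphi_k(0)=\sum_{p\in\mathbb Z}\varphi_k(p)=s_k-w_k,\qquad
s_k=(-1)^kc_k,\qquad w_k=-\sum_{p\notin[0,N-1]}\varphi_k(p).
\]
Only even $p\ge N$ and odd $p<0$ contribute to $w_k$. At these points
$h(Y)\sin\pi Y$ equals $-2(\nu^2-1)^{-1/2}$ times a bounded factor, which tends
to $1$ away from $\nu=\pm1$. Thus $w_k$ is a Riemann sum, with step $4/N$, for
the function $w(\lambda_k)$ in (\ref{vw}) below. It converges inside $(-1,1)$
together with its difference quotient. Comparison with the integral gives
\begin{equation}\label{wb}
|w_k|\le C(1-\lambda_k^2)^{-1/2},\qquad
N|w_{k+1}-w_k|\le C(1-\lambda_k^2)^{-3/2}.
\end{equation}
Set $v=-\frac14\sum_\pm z_\pm\hat\varphi(\pm1)$. Collecting the harmonics, we
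have
\[
-A(a)=A^0-v\wedge s+R,\qquad
R=\sum_\pm(1-e^{\pm2i\phi})A^{(\pm2)}+v\wedge w+O(e^{-cN}).
\]

The oscillating vector $s$ can be removed exactly. Let $e$ have the components
$e_0=1/c_0$ and $e_{N-1}=1/c_{N-1}$, which are $O(N^{-1/2})$, and no others.
Then $s=A^0e$, so $A^0-v\wedge s=BA^0B^T$ with $B=1+ve^T$. Consequently
$\Pf(-A)=\det B\,\Pf(A^0+S)$, where $S=B^{-1}R(B^{-1})^T$ and
$\det B=1+e^Tv\to1$. In passing from $R$ to $S$, the term $v\wedge w$ is divided
by $\det B$. The analytic term changes by an analytic function of size
$O(N^{-1/2})$. Neither change affects the limit.

Now apply (\ref{minor}). This time $I$ itself must be a union of $n$ adjacent
pairs $(j,j+1)$, and it contributes $\Pf S_I/\prod_{k\in I}c_k$ relative to
$\Pf A^0$. Subtract row and column $j$ from row and column $j+1$ of each pair.
This extracts a factor $(2/N)^n$ and leaves difference quotients. Since
$v\wedge w$ has rank two, the Pfaffian is an affine function of $w$. By
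(\ref{wb}) and Hadamard's inequality, the contribution is then at most
$(2/N)^n(Cn)^{n/2}\sum_{k\in I}(1-\lambda_k^2)^{-1/2}$. Ordering the pairs
supplies $1/n!$, so dominated convergence applies. For $d=1$ all integrals over
$\Gamma_\pm$ vanish, which again fixes the normalisation. The result is
\begin{align}
Z_1&=\sum_{n=0}^\infty\frac1{n!}\int_{[-1,1]^n}
\Pf\left[\begin{pmatrix}K_1&\partial_\mu K_1\\
\partial_\lambda K_1&\partial_\lambda\partial_\mu K_1\end{pmatrix}
(\lambda_i,\lambda_j)\right]_{i,j=1}^n\,
\prod_{i=1}^n(1-\lambda_i^2)\D(\lambda_i)\,d\lambda_i,\label{Z1}\\
K_1(\lambda,\mu)&=\frac1{16\pi^2}\sum_\pm(1-e^{\pm2i\phi})\,I_\pm(\lambda,\mu)
+v(\lambda)w(\mu)-w(\lambda)v(\mu),\label{K1}
\end{align}
with $I_\pm$ defined in (\ref{I}) and
\begin{equation}\label{vw}
v(\lambda)=\frac1{8\pi i}\sum_\pm\pm z_\pm\int_{\Gamma_\pm}
\frac{f(\nu)\,d\nu}{\nu-\lambda},\qquad
w(\lambda)=\frac1\pi\int_{\mathbb R\setminus[-1,1]}
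\frac{\D(\nu)^{-1/2}\,d\nu}{(\nu-\lambda)\sqrt{\nu^2-1}} .
\end{equation}

Equations (\ref{Z4}) and (\ref{Z1}) are the orthogonal and symplectic
counterparts of (\ref{Z2}) that we set out to find. Both series are entire in
$\phi$. As a check, take $V=0$ and small $\omega>0$, so that only $\Gamma_+$
contributes. Both series then begin with $1+(e^{i\phi}-1)\omega$. The leading
coefficient of $e^{2i\phi}$ is $\pi^2\omega^3/36$ for $\beta=1$ and
$8\pi^4\omega^6/2025$ for $\beta=4$. These are the known probabilities of
finding two levels in a short interval.

\subsection{Universality}

We now prove that, under (A) and (B), $J$ has a limit law that depends only on
$\beta$ and $\D$. For rank one, a related limit is constructed in \cite{bead}.
We shall show that distant levels of $H$ can be discarded.

Let $n_\pm$ count positive and negative eigenvalues. For Hermitian $K$ and $W$
put
\begin{equation}\label{inertia}
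J(K,W)=n_-(K^{-1}+W)-n_-(K)=n_+(W^{-1}+K)-n_+(W).
\end{equation}
Here the first sum is compressed to the range of $K$ and the second to the range
of $W$. The two expressions are equal by the two Schur complements of
$\left(\begin{smallmatrix}K^{-1}&P\\P^\dagger&-W^{-1}\end{smallmatrix}\right)$,
where $P$ projects one range onto the other. Our $J$ corresponds to
$K=(H-E)^{-1}$ and $W=V-\omega\Delta$. Since $1+g\pi\rho W>0$, the second form
allows us to move the constant $g\pi\rho$ from $K$ to $W^{-1}$. In the
eigenbasis of $H$ this gives $J=J(b,X)$, with
\[
b=\mathrm{diag}\left(\frac1{\xi_\alpha}-\frac{\pi g}N\right),\qquad
X=\frac N\pi\,O^\dagger TO,\qquad T=\frac{\pi\rho W}{1+g\pi\rho W}.
\]
The matrix $O$ is Haar distributed and independent of $b$. The trace and the
Hilbert--Schmidt norm of $T-\mathfrak r+\pi\omega/N$ tend to zero, so
$\det(1-i\lambda T)\to\D(\lambda)$. By (\ref{inertia}), $J(b,X)$ is constant
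along any path of $b$ on which
\[
\zeta(b)=\sum_I\det X_I\prod_{\alpha\in I}b_\alpha
\]
does not vanish, because $\zeta(b)=0$ exactly when $1+bX$ is singular.

\paragraph{Distant levels.}
Let $b^\Lambda$ retain the entries of $b$ with $|\xi_\alpha|\le\Lambda$, and put
$\|b\|=|\sum b_\alpha|+(\sum|b_\alpha|^2)^{1/2}$. Then
\begin{equation}\label{tail}
\|b-b^\Lambda\|\to0\quad\text{in probability, as $N\to\infty$ and then
$\Lambda\to\infty$.}
\end{equation}
Indeed, $\sum_{|\xi|>\Lambda}\xi^{-2}$ is at most $2/\Lambda$ times the
imaginary part of the sum (\ref{A}) at $y=\Lambda$. The real part of that sum
differs from $\sum_{|\xi|>\Lambda}\xi^{-1}$ by
$\Lambda^{-1}\sum u(\xi_\alpha/\Lambda)$, where $u(s)$ is odd, bounded and
$O(|s|^{-3})$. As $N\to\infty$ this difference converges to the same statistic
of the sine process, its tail being controlled by the first bound. It then
tends to $\int u=0$ by the law of large numbers.

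\paragraph{Corners of $X$.}
Let $G$ be an $N\times p$ Gaussian matrix of the appropriate type with
$\av{|G_{ij}|^2}=1$, and let $Y=G^\dagger TG$. In the polar decomposition
$G=QR$, the frame $Q$ is Haar distributed and independent of $R$, and
$Y=R\,(Q^\dagger TQ)\,R$. For fixed $p$ we have $R^2/N\to1$. At a matrix with
eigenvalues $s_i$, the characteristic function of $Y$ is
$\prod_i\det(1-is_iT/\theta)^{-\theta}$. Hence the finite corners of $X$ have
limit laws determined by $\D$, as in \cite{OV}.

We also need, uniformly in $N$,
\begin{equation}\label{detb}
\av{(\det X_I)^2}\le C^pp!,\qquad p=|I| .
\end{equation}
Since $\av{\det R^2}=N!/(N-p)!\ge(N/e)^p$, it suffices to prove this for $Y$.
The function $F=(\Tr Y^2)^{1/2}$ has mean $O(p)$. Its gradient in $G$ is bounded
by $2\|TG\|_{\rm HS}$, whose $L^{2p}$ norm is $O(\sqrt p)$. Pisier's Gaussian
inequality $\|F-\av F\|_{2p}\le C\sqrt p\,\|\nabla F\|_{2p}$ \cite{Pisier} gives
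$\|F\|_{2p}=O(p)$. Now (\ref{detb}) follows from $(\det Y)^2\le(F^2/p)^p$.

\paragraph{Continuity of $\zeta$.}
Let $b$ be complex and deterministic. Suppose that at most $n_0$ of its entries
are exceptional and bounded by $n_0$, and that the others together have norm at
most $\varepsilon$. The average $\av{\det X_I\det X_{I'}}$ depends only on
$p=|I\setminus I'|$, $q=|I'\setminus I|$ and $k=|I\cap I'|$. By (\ref{detb}) it
is at most $C^{p+q+2k}\sqrt{p!\,q!}\,k!$ in modulus. In $\av{|\zeta(b)|^2}$ it
is multiplied by the coefficient of $u^pu'^qy^k$ in
\[
\prod_\alpha\left(1+ub_\alpha+u'\bar b_\alpha+y|b_\alpha|^2\right).
\]
The inequality $|1+z+z'|\le\exp(\Re z+4|z|^2+2|z'|)$ bounds this product by
$C(n_0,\varepsilon)\exp[10\varepsilon^2(|u|^2+|u'|^2+|y|)]$. By Cauchy's
estimate, the coefficient is at most
$C(n_0,\varepsilon)(C\varepsilon)^{p+q+2k}/(\sqrt{p!\,q!}\,k!)$. For a small
fixed $\varepsilon$ the series in $p,q,k$ converges geometrically. Thus
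$\av{|\zeta(b)|^2}$ is bounded uniformly in $N$.

Condition on the spectrum of $H$, and apply this bound to
$b^\Lambda+s(b-b^\Lambda)$ on the disc $|s|\le\varepsilon/(2\|b-b^\Lambda\|)$.
By (\ref{tail}), one value of $n_0$ serves for all large $\Lambda$ with
probability close to one, and the radius tends to infinity. Cauchy's estimate in
$s$ then gives, in the same sense as (\ref{tail}),
\begin{equation}\label{cont}
\sup_{0\le s\le1}
\left|\zeta\big(b^\Lambda+s(b-b^\Lambda)\big)-\zeta(b^\Lambda)\right|\to0 .
\end{equation}

It remains to keep $\zeta(b^\Lambda)$ away from zero. Let $N\to\infty$ first,
and fix a large $\Lambda_0<\Lambda$. Then $\zeta(b^\Lambda)$ is a multi-affine
polynomial in the $b_\alpha$ with $|\xi_\alpha|\le\Lambda_0$. By the argument
just given, its constant term $\zeta(b^\Lambda-b^{\Lambda_0})$ exceeds $1/2$
with probability close to one, uniformly in $\Lambda$. Given the points of the
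sine process outside an interval, those inside are fixed in number and have a
joint density \cite[Theorem 1.1]{DHLM}. For a fixed density, the probability
that a multi-affine polynomial with constant term above $1/2$ has modulus below
$\varepsilon'$ tends to zero with $\varepsilon'$. By normalisation and
compactness this holds uniformly over such polynomials. Therefore
$\limsup_\Lambda\Prob(|\zeta(b^\Lambda)|<\varepsilon')\to0$ as
$\varepsilon'\to0$.

Together with (\ref{cont}), this shows that $J=J(b^\Lambda,X)$ with probability
tending to one. By the first form of (\ref{inertia}), $J(b^\Lambda,X)$ involves
only the levels in $[-\Lambda,\Lambda]$ and a finite corner of $X$. These
converge in law, and the limiting matrix is almost surely non-singular. Hence
$J$ has a limit law that depends only on $\beta$ and $\D$.

Finally we identify this law for general $\D$. Each polynomial
$\det(1-i\lambda\mathfrak r)$ in (B) describes a finite-rank perturbation, to
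which Section 3.1 applies. Insert these perturbations into Lorentzian matrices
whose size grows fast enough. The resulting sequence obeys (B), so $Z_\beta$ is
the limit of the finite-rank formulae. For each approximant we have
$|\D(u+iy)|\ge\D(iy)$ when $|y|\le\eta$. The functions $\D^{-\theta}$ therefore
converge boundedly in a common strip, and dominated convergence applies to the
series. This establishes (\ref{Z2}), (\ref{Z4}) and (\ref{Z1}) under (A) and
(B).

\subsection{Correlation functions of individual levels}

The argument of Section 3.2 gives joint convergence of the $\xi_\alpha$ and of
$J(\omega)$ at any finite set of values of $\omega$, since in the limit $\omega$
only shifts the corners of $X$. The two rescaled spectra $\xi_\alpha$ and
$\xi'_\alpha$ thus converge together with their relative numbering. The limit is
translation invariant, because moving $E$ by a multiple of $\Delta$ preserves
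(A) and (B). Let $p_q$ be the distribution of $\xi'_{\alpha+q}-\xi_\alpha$ per
level in this limit.

The positive part of $J(\omega)-q$ counts the $\alpha$ with $\xi_\alpha>0$ and
$\xi'_{\alpha+q}<\omega$. The negative part counts those for which both
inequalities are reversed. Translation invariance gives
$\av{|J(\omega)-q|}=\int|\omega-s|\,p_q(s)\,ds$. Using Fej\'er's integral for
$|J-q|$, we find, in the sense of distributions,
\begin{equation}\label{pq}
p_q(\omega)=\tfrac12\,\partial_\omega^2\mathcal M_q(\omega),\qquad
\mathcal M_q(\omega)=\int_{-\pi}^{\pi}\frac{d\phi}{2\pi}\,
\frac{1-\Re\left[e^{-iq\phi}Z_\beta(\omega;\phi)\right]}{1-\cos\phi}.
\end{equation}
From here on we consider an extended perturbation,
$\D_0=e^{\pi^2x^2\lambda^2/2}$ with $x>0$.

\paragraph{(i) Width of the distribution of shifts.}
Reflection of the spectra shows that $p_0$ is even. Hence
$\av{J(\omega)}=\omega$, and the variance of $p_0$ is
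\begin{equation}\label{sigma}
\sigma(x)=\int_{-\infty}^\infty\left[\mathcal M_0(\omega)-|\omega|\right]d\omega .
\end{equation}
The parameter in which level velocities have unit variance is
$\tilde x=x/\sqrt\theta$. For motion that is stationary in $\tilde x$, the
velocity autocorrelation function is
$c=\frac12\,d^2\sigma/d\tilde x^2=\frac\beta4\sigma''(x)$. Equation
(\ref{sigma}) therefore determines it in the orthogonal and symplectic classes.
As in \cite{SS}, the derivatives are taken after the bulk limit; we do not study
the opposite order.

\paragraph{(ii) Failure of the Gaussian law.}
Let $\hat p_0$ be the characteristic function of $p_0$. We prove that \emph{for
$\beta=1,2,4$ and every $x>0$, there is no $c>0$ for which
$\hat p_0(k)=O(e^{-ck^2})$.} In particular, $p_0$ is not Gaussian.

The first ingredient is positivity. For phase shifts that come in opposite
pairs, $\D_0$ is positive on the real axis. Each $M(m)$ in (\ref{mult}) is then
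a positive multiple of a plane wave in $\omega$. Our $\D_0$ is a limit of such
functions, so $Z_\beta$ is positive definite in $\omega$ for real $\phi$. It is
also continuous. By Bochner's theorem
$Z_\beta=\int e^{ik\omega}\mu_\phi(dk)$, where $\mu_\phi$ is a positive measure
of mass at most one. The average $\bar\mu=\int\mu_\phi\,d\phi/2\pi$ is even.
Test (\ref{pq}) against functions whose Fourier transforms are smooth, even,
non-negative and compactly supported. Since $1-\cos\phi\le2$, this gives
\[
k^2\,\bar\mu(dk)\le\frac2\pi\,\hat p_0(k)\,dk .
\]
Suppose that $\hat p_0=O(e^{-ck^2})$. Then $\bar\mu$ has Gaussian tails. The
probabilities $P_q(\omega)=\Prob(J(\omega)=-q)$ are Fourier coefficients of
$Z_\beta$, so they extend to entire functions with
\begin{equation}\label{growth}
|P_q(\omega)|\le\int e^{|k\omega|}\,\bar\mu(dk)\le Ce^{C_0|\omega|^2},
\end{equation}
where $C_0$ does not depend on $q$.

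The second ingredient is the bound
\begin{equation}\label{decay}
P_q(\omega)\le\frac{\tilde x^2}{q\omega}\,e^{-q\omega^2/2\tilde x^2},
\qquad\omega>0,\quad q\ge1 .
\end{equation}
To prove it we use Section 2.1 with $\Phi=\Phi_0-2\pi\omega/N$. Here $\Phi_0$ is
an independent Gaussian invariant matrix whose diagonal entries have variance
$(2\pi\tilde x/N)^2$. Then $\det(1-i\lambda\tan(\Phi/2))\to\D(\lambda)$ in
probability, so $J$ has the required limit law.

Follow continuously the ordered, periodically continued eigenphases of
$U(s)=e^{is\Phi_0/2}Ue^{is\Phi_0/2}$, in units of $2\pi/N$. They move from
$\xi_\alpha$ at $s=0$ to $\xi'_\alpha$ at $s=1$. By (\ref{phase}), $J$ is the
difference of the corresponding counting functions. For each $s$ the pair
$(U(s),\Phi_0)$ has the law of $(U,\Phi_0)$. The $N$ velocities are diagonal
entries of $\Phi_0$ in the eigenbasis of $U(s)$, so they are independent
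Gaussians of variance $\tilde x^2$. Let $y_\alpha$ be the mean displacement of
the levels $\alpha,\dots,\alpha+q-1$. Jensen's inequality in $s$ gives
$\av{e^{ty_\alpha}}\le e^{t^2\tilde x^2/2q}$, where $\alpha$ is also averaged
over one period.

If $J(\omega)\le-q$, then some $\alpha$ has $\xi_{\alpha+q-1}<0$ and
$\xi'_\alpha>\omega$. By rotation invariance, the mean number of such $\alpha$
is
\[
\av{(\xi'_\alpha-\xi_{\alpha+q-1}-\omega)_+}\le\av{(y_\alpha-\omega)_+}
\le t^{-1}e^{-t\omega+t^2\tilde x^2/2q}.
\]
Choosing $t=q\omega/\tilde x^2$ and letting $N\to\infty$ proves (\ref{decay}).

For a non-zero entire function $P$ of finite type with respect to order two, the
indicator
$\mathfrak h(\vartheta)=\limsup_{R\to\infty}R^{-2}\log|P(Re^{i\vartheta})|$
satisfies $\mathfrak h(0)+\mathfrak h(\pi/2)\ge0$ \cite[Lecture 8]{Levin}. Hence
(\ref{growth}) and (\ref{decay}) force $P_q\equiv0$ for all
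$q>2C_0\tilde x^2$. Then $J(\omega)$ is bounded below uniformly in $\omega$.
This contradicts $\av{J(\omega)}=\omega\to-\infty$ and completes the proof. The
Gaussian shape seen in \cite{SS,VLM} is therefore an approximation. Our result
does not conflict with the Gaussian limit for $x\to\infty$ proved in \cite{OS}.

Some questions remain. The argument above does not give the true decay rate of
$\hat p_0$. The many-point parametric functions in the energy representation
are not determined here for $\beta=1,4$, because Kadell's integral accommodates
only one counting point in each spectrum. Finally, the measure (\ref{zw}) exists
for every $\beta>0$, and it would be interesting to evaluate the average in
(\ref{mult}) beyond the three classical values.

\end{document}
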